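\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Ker}{Ker}
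\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Lefschetz subspaces and the Decomposition Theorem]{Lefschetz subspaces and the Decomposition Theorem for semisimple local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabbah's Decomposition Theorem for semisimple local systems, including relative Hard Lefschetz and semisimplicity. Statements about perverse sheaves are tested on one double cover at a time, where they follow from the Hodge--Riemann relations. The only analytic input is the harmonic theory of Corlette and Simpson on smooth projective varieties. We use no twistor structures, weight filtrations or integral transforms, and the semisimplicity of monodromy in smooth families is proved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Harmonic forms describe the cohomology of a smooth projective variety. The Decomposition Theorem describes the cohomology of all the fibers of a projective map, however singular they are. The passage from the first to the second usually goes through a substantial intermediate theory. Our aim is to show that, for semisimple local systems, one elementary consequence of the Hodge--Riemann relations is enough, provided that it is applied on a double cover.

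Here is that consequence. Let $X$ be a smooth complex projective variety of dimension $n$, with an ample class $\eta$ and a semisimple complex local system $\cV$. We call a graded subspace $N\subseteq H^*(X,\cV)$ a \emph{Lefschetz subspace} if $\eta N\subseteq N$ and $\eta^\ell\colon N^{n-\ell}\to N^{n+\ell}$ is bijective for all $\ell\geq0$.

\begin{Lthm}\label{thm:A}
Let $F=F_1\cup\dots\cup F_r\subseteq X$ be a union of smooth closed subvarieties all of whose intersections are smooth, for instance a simple normal crossing divisor. Let $N\subseteq H^*(X,\cV)$ be a Lefschetz subspace which restricts to zero on $F$. Then the restriction map $N\to H^*(X\setminus F,\cV)$ is injective.
\end{Lthm}

From it we deduce the following theorem of Sabbah \cite{Sabbah}, in the form given by Wei and Yang \cite[Theorem C]{WY}. All functors are derived, and $\pH^\ell$ denotes perverse cohomology.

\begin{Lthm}\label{thm:main}
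Let $f\colon X\to Y$ be a morphism from a smooth projective variety to a projective variety, let $\eta$ be an $f$-ample line bundle, and let $K=\cV[\dim X]$ with $\cV$ a semisimple local system on $X$.
\begin{enumerate}
\item[(i)] (Relative Hard Lefschetz) For $\ell\geq0$, the map $\eta^\ell\colon\pH^{-\ell}(f_*K)\to\pH^{\ell}(f_*K)$ is an isomorphism.
\item[(ii)] (Decomposition) In $D^b_c(Y)$ one has $f_*K\cong\bigoplus_\ell\pH^\ell(f_*K)[-\ell]$.
\item[(iii)] (Semisimplicity) The perverse sheaves $\pH^\ell(f_*K)$ are semisimple. If $Y=\coprod_dS_d$ is any stratification for $f$, with $\dim S_d=d$, then the local systems $L_{\ell,d}=\cH^{-d}(\pH^\ell(f_*K))|_{S_d}$ are semisimple, and canonically
\[\pH^\ell(f_*K)\cong\bigoplus_d\IC_{\overline{S_d}}(L_{\ell,d}).\]
\end{enumerate}
\end{Lthm}

The variant for proper algebraic maps defined on an open subset of $X$ is Theorem \ref{thm:open}.

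The idea is as follows. Cut $Y$ by a general linear space, take the double cover branched along a general quadric, and pull it back to $X$. The result is a smooth projective variety $X_T$. Taking anti-invariant cohomology is an exact functor on perverse sheaves, and it turns $\bigoplus_\ell\pH^\ell(f_*K)$ into a direct summand of $H^*(X_T,\cV)$. Now let $Z\subseteq Y$ be closed. The obstruction to splitting off the part of $\pH^\ell(f_*K)$ supported on $Z$ becomes a space of classes which vanish both over $Z$ and over its complement. Theorem \ref{thm:A} shows that this space is zero.

We recall some history. For constant coefficients, Theorem \ref{thm:main} is due to Beilinson, Bernstein, Deligne and Gabber \cite{BBD}. Hodge-theoretic proofs were found by Saito \cite{Saito} and by de Cataldo and Migliorini \cite{DM05}. Kashiwara \cite{Kashiwara} conjectured an extension to all semisimple holonomic $\mathcal D$-modules. Sabbah proved the case of local systems using polarizable twistor $\mathcal D$-modules, and Mochizuki \cite{Mochizuki} proved the whole conjecture; see \cite{Drinfeld} for the arithmetic approach. Wei and Yang \cite{WY} reproved Sabbah's theorem by combining the method of \cite{DM05} with mixed twistor structures.

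The work closest to ours is the recent paper of Wen \cite{Wen}. He uses the family of all cyclic covers to build a fully faithful exact functor from perverse sheaves to local systems. This reduces the Decomposition Theorem to Hard Lefschetz and to Deligne's semisimplicity theorem for smooth families. Over $\C$ he states the result for coefficients of geometric origin, but his argument also gives Theorem \ref{thm:main} if these two inputs are replaced by Simpson's theorems \cite{Simpson92,Simpson93}. That is the simplest earlier route we know.

\begin{remark*}
Our proof differs from these in the following ways.
\begin{enumerate}
\item[(I)] Compared with \cite{WY}, we need no pure or mixed twistor structures, no perverse filtration on $H^*(X,\cV)$, no double Lefschetz decomposition and no limit of polarizations. The double induction, and the auxiliary Theorems D and E of \cite{WY} which it carries along, play no role. Our only induction is on $\dim X$, in \S\ref{sec:ss}.
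\item[(II)] The exact functor attached to a double cover, and its use to prove (i), appear in \cite{Wen}. What is new is the proof of (iii). Wen needs his functor to be full. For this he varies the cover, inverts an incidence transform, and proves a full support theorem by a computation with characteristic classes. We never vary the cover, and we only need the functor not to kill skyscraper sheaves, so all three steps disappear. In exchange we use Theorem \ref{thm:A}, which comes from the same K\"ahler identities as Hard Lefschetz.
\item[(III)] Both of those routes assume the semisimplicity of monodromy for smooth projective families over a non-compact base. For our coefficients this is a separate theorem of Simpson \cite[Corollary 4.5]{Simpson93}. Here it is a consequence of the method. A reader willing to quote it may skip \S\ref{sec:smooth}.
\end{enumerate}
\end{remark*}

\subsubsection*{Structure of the paper}
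In \S\ref{sec:coh} we recall the harmonic theory and prove Theorem \ref{thm:A}. In \S\ref{sec:dec} we prove Theorem \ref{thm:main}. Besides \S\ref{sec:coh}, that section uses resolution of singularities and the standard topology of constructible and perverse sheaves.

\subsubsection*{Acknowledgement}
Several further ideas are borrowed. The operator $C$ of \S\ref{sec:weil} is, up to normalization, the generalized Weil operator of \cite[Theorem A]{WY}; we construct it directly. Lemma \ref{lem:components} is the analogue of \cite[8.2.7]{Deligne74}, and we prove it by the formality argument of \cite{DGMS}. The principle that positivity forces perverse sheaves to split underlies \cite{Saito,DM05}. The vanishing argument in Lemma \ref{lem:test} is familiar from Esnault and Viehweg \cite{EV}. In \S\ref{sec:smooth} we follow Deligne's passage from the fixed part to semisimplicity by way of determinants \cite[\S4.2]{Deligne71}.

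\section{Lefschetz subspaces in the cohomology of a semisimple local system}\label{sec:coh}

Varieties are complex and may be disconnected. The pullback of a local system or of a cohomology class is usually denoted by the same letter. Throughout this section we use the following notation.

\begin{setup}
$X$ is a smooth projective variety of pure dimension $n$, and $\eta$ is an ample class, represented by a K\"ahler form $\omega$. The local system $\cV$ is semisimple, with dual $\cV^*$ and associated $C^\infty$ flat bundle $(H,\nabla)$. We write $A^\bullet(X)$ for the complex of smooth $H$-valued forms, and $\ii=\sqrt{-1}$.
\end{setup}

\subsection{Classical results}

A Hermitian metric $h$ on a flat bundle splits $\nabla$ uniquely into a unitary connection $\partial+\dbar$ and a self-adjoint $1$-form $\theta+\bar\theta$, where $\partial,\theta$ have type $(1,0)$ and $\dbar,\bar\theta$ have type $(0,1)$. Put
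\[D'=\partial+\bar\theta,\qquad D''=\dbar+\theta,\qquad\text{so that }\nabla=D'+D''.\]
The metric is \emph{harmonic} if $(D'')^2=0$. In that case $(D')^2=0$ and $D'D''=-D''D'$. These operators commute with pullback along holomorphic maps.

\begin{thm}[Corlette, Simpson]\label{thm:CS}
A local system on a smooth projective variety is semisimple if and only if it has a harmonic metric. For such a metric on $H$, the following hold.
\begin{enumerate}
\item[(a)] Every class in $H^*(X,\cV)$ has a unique harmonic representative. Harmonic forms are killed by $D'$ and $D''$, and are preserved by $\omega\wedge(-)$.
\item[(b)] $\Ker D'\cap\Ker D''\cap(\im D'+\im D'')=\im D'D''$. Consequently the inclusion and the projection
\[(A^\bullet(X),\nabla)\longleftarrow(\Ker D',D'')\longrightarrow(\Ker D'/\im D',0)\]
are quasi-isomorphisms.
\item[(c)] (Hard Lefschetz) $\eta^\ell\colon H^{n-\ell}(X,\cV)\to H^{n+\ell}(X,\cV)$ is bijective for $\ell\geq0$.
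\end{enumerate}
\end{thm}

For the first assertion see \cite{Corlette} and \cite[Theorem 1]{Simpson92}. Statements (a)--(c) are consequences of the K\"ahler identities, proved in \cite[\S2, especially Lemmas 2.1, 2.2 and 2.6]{Simpson92}.

Since harmonic metrics pull back to harmonic metrics, semisimplicity is preserved by pullback along morphisms of smooth projective varieties. We use this freely. We fix a harmonic metric $h$ on $H$, and use its restriction on smooth subvarieties.

\subsection{The Weil operator and positivity}\label{sec:weil}

A class $\alpha\in H^k(X,\cV)$ is \emph{primitive} if $k\leq n$ and $\eta^{n-k+1}\alpha=0$. Products of classes or forms with values in $\cV$ and $\cV^*$ are understood to include the evaluation $\cV\otimes\cV^*\to\C$.

\begin{lemma}\label{lem:weil}
The metric $h$ determines conjugate-linear maps $C\colon H^k(X,\cV)\to H^k(X,\cV^*)$ which commute with $\eta$ and with restriction to smooth closed subvarieties. For every nonzero primitive $\alpha\in H^k(X,\cV)$,
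\[\int_X\eta^{n-k}\alpha\cup C\alpha\neq0.\]
\end{lemma}

\begin{proof}
Give $H^*$ the dual metric and the dual flat connection. For a form $\xi$ and a section $e$ of $H$, put $(\xi\otimes e)^\flat=\bar\xi\otimes h(-,e)$. The map $\flat$ intertwines the unitary parts of the two connections, and it intertwines their self-adjoint parts up to a minus sign. Conjugation exchanges types, so
\[(\partial u)^\flat=\dbar u^\flat,\quad(\dbar u)^\flat=\partial u^\flat,\quad(\theta u)^\flat=-\bar\theta u^\flat,\quad(\bar\theta u)^\flat=-\theta u^\flat.\]
Define $Cu=\ii^{q-p}u^\flat$ for $u$ of type $(p,q)$. The four identities give
\[CD'=-\ii D''C,\qquad CD''=\ii D'C.\]
Hence the dual metric is harmonic, and $C$ respects both $\Ker D'\cap\Ker D''$ and $\im D'D''$. By Theorem \ref{thm:CS}(a),(b),
\[H^*(X,\cV)=(\Ker D'\cap\Ker D'')/\im D'D'',\]
and likewise for $\cV^*$. So $C$ descends to cohomology. It commutes with restriction and with the real $(1,1)$-form $\omega$ already on forms.

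Let $u$ be the harmonic representative of a nonzero primitive class of degree $k$. The form $\omega^{n-k+1}\wedge u$ is harmonic and exact, hence zero. Thus every component $u^{p,q}$ is pointwise primitive. For a primitive scalar form $\xi$ of type $(p,q)$ with $p+q=k$, the form
\[(-1)^{k(k+1)/2}\,\ii^{q-p}\,\omega^{n-k}\wedge\xi\wedge\bar\xi\]
is a positive multiple of $|\xi|^2\omega^n$ \cite[Proposition 6.29]{Voisin}. Apply this to the coefficients of the $u^{p,q}$ in a unitary frame of $H$. Cross terms between different types vanish, and we get $(-1)^{k(k+1)/2}\int_X\omega^{n-k}\wedge u\wedge Cu>0$.
\end{proof}

\begin{corollary}\label{cor:HR}
Let $N\subseteq H^*(X,\cV)$ be a Lefschetz subspace and $0\neq\alpha\in N^k$. Then $\int_X\alpha\cup C\beta\neq0$ for some $\beta\in N^{2n-k}$.
\end{corollary}

\begin{proof}
The Lefschetz decomposition of $N$ gives $\alpha=\sum_s\eta^s\alpha_s$ with $\alpha_s\in N^{k-2s}$ primitive. Choose $r$ with $\eta^r\alpha_r\neq0$. Then $n-k+r\geq0$, and we put $\beta=\eta^{n-k+r}\alpha_r$. The power $\eta^{n-k+r+s}$ kills $\alpha_s$ if $s<r$, and kills $C\alpha_r$ if $s>r$. Therefore $\int_X\alpha\cup C\beta=\int_X\eta^{n-k+2r}\alpha_r\cup C\alpha_r\neq0$.
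\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lemma}\label{lem:components}
Let $F=\bigcup F_a$ be as in Theorem \ref{thm:A}. If $\alpha\in H^k(X,\cV)$ restricts to zero on every $F_a$, then it restricts to zero on $F$.
\end{lemma}

\begin{proof}
Let $F^{(p)}$ be the disjoint union of the $(p+1)$-fold intersections of the $F_a$. By Mayer--Vietoris, $H^*(F,\cV)$ is computed by the double complex $A^\bullet(F^{(\bullet)})$. The quasi-isomorphisms of Theorem \ref{thm:CS}(b) commute with restriction. So $H^*(F,\cV)$ is also computed by the double subcomplex $\Ker D'$, and by its quotient $\Ker D'/\im D'$.

Let $u$ be the harmonic representative of $\alpha$. Then $\alpha|_F$ is represented by the cocycle $u|_{F^{(0)}}$ of the subcomplex $\Ker D'$. This form is killed by $D'$ and $D''$, and it is $\nabla$-exact by hypothesis. It therefore lies in $\im D'D''$, so its image in $\Ker D'/\im D'$ is zero.
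\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\alpha\in N^k$ restricts to zero on $X\setminus F$, and let $\beta\in N^{2n-k}$. By Lemma \ref{lem:weil}, $C\beta$ vanishes on every $F_a$. By Lemma \ref{lem:components} for $\cV^*$, it vanishes on $F$, so it is the image of a class $\gamma\in H^{2n-k}_c(X\setminus F,\cV^*)$. Then
\[\int_X\alpha\cup C\beta=\int_{X\setminus F}\alpha|_{X\setminus F}\cup\gamma=0.\]
Since $\beta$ was arbitrary, $\alpha=0$ by Corollary \ref{cor:HR}.
\end{proof}

\section{Proof of the Decomposition Theorem}\label{sec:dec}

We keep the following notation until the end of \S\ref{sec:ss}.

\begin{setup}\label{setup:main}
$f\colon X\to Y$ is a morphism of projective varieties, $X$ is smooth of pure dimension $n$, $\cV$ is a semisimple local system on $X$, and $K=\cV[n]$. For a closed subvariety $W\subseteq X$ we put
\[P^\ell(W)=\pH^\ell\bigl((f|_W)_*(K|_W)\bigr),\qquad P^\ell=P^\ell(X).\]
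We embed $Y$ in a projective space $\bP$ of larger dimension, and regard complexes on $Y$ as complexes on $\bP$.
\end{setup}

\subsection{Outline of the proof}

\begin{enumerate}
\item[\textbf{Step 1}] Every nonzero perverse sheaf is detected by an exact functor attached to a double cover of a linear section (\S\ref{sec:test}). Parts (i) and (ii) follow at once (\S\ref{sec:RHL}).
\item[\textbf{Step 2}] By Theorem \ref{thm:A}, $P^\ell$ is the sum of an intermediate extension and a piece which comes from varieties of dimension $n-1$ (\S\ref{sec:split}). This is the main step.
\item[\textbf{Step 3}] Applying Step 2 to fiber powers of $f$, we show that the intermediate extension is semisimple (\S\ref{sec:smooth}). The other piece is semisimple by induction on $n$ (\S\ref{sec:ss}).
\end{enumerate}

\subsection{Double covers of linear sections}\label{sec:test}

\begin{definition}
Let $0\leq k\leq\dim Y$. A \emph{test of codimension $k$} is a linear subspace $\Lambda\subseteq\bP$ of codimension $k$ together with a smooth quadric hypersurface $\Sigma\subseteq\Lambda$. Let $\tau\colon T\to\Lambda\subseteq\bP$ be the double cover branched along $\Sigma$, and let $u\colon\Lambda\setminus\Sigma\to\Lambda$ be the inclusion. The anti-invariant part of $\tau_*\C_T$ is $u_!\cL$, where $\cL$ is a local system of rank one with monodromy $-1$ around $\Sigma$. For $M\in D^b_c(Y)$ we put
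\[\Phi(M)=R\Gamma_c(\Lambda\setminus\Sigma,\,M\otimes\cL)[-k].\]
By the projection formula, this is the anti-invariant part of $R\Gamma(T,\tau^*M)[-k]$.
\end{definition}

\begin{lemma}\label{lem:test}
Fix an algebraic Whitney stratification of $\bP$. Suppose that $\Lambda$ is transverse to the strata, and that $\Sigma$ is transverse to the induced strata of $\Lambda$. For objects constructible with respect to this stratification, the following hold.
\begin{enumerate}
\item[(a)] If $P$ is perverse, $\Phi(P)$ is concentrated in degree $0$. Hence $\Phi$ is exact on perverse sheaves, and $H^\ell\Phi(M)=\Phi(\pH^\ell M)$ naturally in $M$.
\item[(b)] If $P\neq0$ is perverse and $\dim\Supp P=k$, then $\Phi(P)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Thom's isotopy lemma, a stratified manifold is locally the product of a transverse submanifold and a normal ball \cite[Part I, \S\S1.5, 1.11]{GM}; see also \cite[\S3.5]{DM05}. Applied to $\Lambda\subseteq\bP$, this shows that $P'=P|_\Lambda[-k]$ is perverse. Applied to $\Sigma\subseteq\Lambda$, it shows that near a point of $\Sigma$ the complex $P'\otimes\cL$ is the external product of a complex on $\Sigma$ and a local system with monodromy $-1$ on a punctured disc. That local system has no cohomology, so $u_!(P'\otimes\cL)=u_*(P'\otimes\cL)$. Hence
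\[\Phi(P)=R\Gamma_c(\Lambda\setminus\Sigma,P'\otimes\cL)=R\Gamma(\Lambda\setminus\Sigma,P'\otimes\cL).\]
The variety $\Lambda\setminus\Sigma$ is affine. By Artin vanishing \cite[4.1.1, 4.1.2]{BBD}, the middle term lies in degrees $\geq0$ and the last term in degrees $\leq0$. Thus the triangulated functor $\Phi$ is $t$-exact, which proves (a).

In (b), $P'$ is a nonzero sheaf supported at finitely many points, none of them on $\Sigma$. So $\Phi(P)$ is isomorphic to the sum of its stalks.
\end{proof}

Each argument below involves finitely many complexes and finitely many closed subvarieties $W\subseteq X$. By a \emph{general} test we mean one obtained as follows: choose a stratification for which these complexes are constructible, then a general $\Lambda$, then a general $\Sigma$. By Bertini's theorem, Lemma \ref{lem:test} applies. Moreover, if $W$ is smooth, then so are the preimages of $\Lambda$ and $\Sigma$ in $W$. In that case
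\[W_T=W\times_{\bP}T\]
is smooth of dimension $\dim W-k$, or empty. For any $W$, smooth or not, proper base change and Lemma \ref{lem:test}(a) give
\begin{equation}\label{eq:test}
\Phi(P^\ell(W))=H^{n-k+\ell}(W_T,\cV)^-,
\end{equation}
where the superscript denotes the anti-invariant part for the covering involution. This identification commutes with restriction to smaller $W$, and with cup product by classes on $X$.

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}\label{sec:RHL}

A class in $H^2(Y,\C)$ defines a natural transformation $M\to M[2]$ on $D^b_c(Y)$. It is compatible with perverse truncation, so it induces the zero map $P^\ell\to P^{\ell+2}$. We may therefore add to $\eta$ the pullback of a sufficiently ample class on $Y$. \emph{From now on $\eta$ is ample.}

Let $S$ be the kernel or the cokernel of $\eta^\ell\colon P^{-\ell}\to P^\ell$, and suppose that $S\neq0$. Take a general test of codimension $k=\dim\Supp S$. By \eqref{eq:test}, $\Phi(\eta^\ell)$ is the anti-invariant part of
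\[\eta^\ell\colon H^{n-k-\ell}(X_T,\cV)\longrightarrow H^{n-k+\ell}(X_T,\cV).\]
The variety $X_T$ is smooth and projective of dimension $n-k$. It is finite over $X$, so $\eta$ is ample on it. By Theorem \ref{thm:CS}(c) the map is bijective. Hence $\Phi(S)=0$, contradicting Lemma \ref{lem:test}(b). This proves (i).

Deligne's criterion \cite{Deligne68,Deligne94} says that a bounded complex $M$ is the sum of its shifted perverse cohomology sheaves whenever the powers of some morphism $M\to M[2]$ induce isomorphisms $\pH^{-\ell}M\cong\pH^\ell M$ for all $\ell\geq0$. So (i) implies (ii).\qed

\subsection{Splitting along a closed subset}\label{sec:split}

Let $i\colon Z\to Y$ be a closed subset, with open complement $j\colon Y\setminus Z\to Y$. We recall two facts from \cite[\S1.4]{BBD}. The largest quotient of a perverse sheaf $P$ which is supported on $Z$ is $P\to\pH^0(i_*i^*P)$. The intermediate extension $j_{!*}j^*P$ is the unique extension of $j^*P$ with no nonzero subobject or quotient supported on $Z$.

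\begin{prop}\label{prop:split}
Suppose that $F=f^{-1}(Z)$ is a simple normal crossing divisor, possibly empty, with components $F_a$. Then
\[P^\ell\cong j_{!*}j^*P^\ell\oplus R^\ell,\]
where $R^\ell$ is isomorphic to a subobject of $\bigoplus_aP^\ell(F_a)$.
\end{prop}

\begin{proof}
Let $Q^\ell\subseteq P^\ell$ be the smallest subobject such that $P^\ell/Q^\ell$ is supported on $Z$. By (ii), we can fix an isomorphism $f_*K\cong\bigoplus P^\ell[-\ell]$ inducing the identity on perverse cohomology. The adjunction map $f_*K\to i_*i^*f_*K$ is then the direct sum of the adjunction maps of the summands, and its target is $(f|_F)_*(K|_F)$ by proper base change. Therefore
\begin{equation}\label{eq:Q}
Q^\ell=\Ker\bigl(P^\ell\to P^\ell(F)\bigr).
\end{equation}
For a general test, the $(F_a)_T$ and all their intersections are smooth. So the results of \S\ref{sec:coh} apply to $F_T=\bigcup(F_a)_T\subseteq X_T$.

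\textbf{Step 1}: $Q^\ell=j_{!*}j^*P^\ell$. By minimality, $Q^\ell$ has no nonzero quotient supported on $Z$. Suppose that it has a nonzero subobject $S$ supported on $Z$. Take a general test of codimension $\dim\Supp S$, and put
\[N=\bigoplus_m\Phi(Q^m)\subseteq H^*(X_T,\cV).\]
By \eqref{eq:test} and \eqref{eq:Q}, $N$ restricts to zero on $F_T$. The subobject $Q^m$ depends functorially on $P^m$. Hence $\eta$ maps $Q^m$ to $Q^{m+2}$, and (i) gives $\eta^m\colon Q^{-m}\cong Q^m$ for $m\geq0$. So $N$ is a Lefschetz subspace.

The classes in $\Phi(S)\subseteq N$ come from $H^*(T,\tau^*S)$ through the morphism $S[-\ell]\to f_*K$. Since $S$ vanishes outside $Z$, they restrict to zero in
\[H^*\bigl(T\setminus\tau^{-1}(Z),\tau^*f_*K\bigr)=H^*(X_T\setminus F_T,K).\]
Theorem \ref{thm:A} now gives $\Phi(S)=0$, contradicting Lemma \ref{lem:test}(b).

\textbf{Step 2}: $Q^\ell$ is a direct summand. The Verdier dual of $P^\ell$ is $\pH^{-\ell}(f_*\cV^*[n])$. Applying Step 1 to $\cV^*$ and dualizing, we obtain a morphism $P^\ell\to j_{!*}j^*P^\ell$ which is an isomorphism outside $Z$. Its restriction to $Q^\ell=j_{!*}j^*P^\ell$ has kernel and cokernel supported on $Z$, so it is an isomorphism. Thus $P^\ell\cong Q^\ell\oplus R^\ell$ with $R^\ell=P^\ell/Q^\ell$.

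\textbf{Step 3}: $R^\ell$ embeds in $\bigoplus_aP^\ell(F_a)$. The kernel $Q'$ of $P^\ell\to\bigoplus_aP^\ell(F_a)$ contains $Q^\ell$ by \eqref{eq:Q}. For a general test of any codimension, $\Phi(Q')$ consists of the classes in $\Phi(P^\ell)$ which vanish on every $(F_a)_T$, and $\Phi(Q^\ell)$ consists of those which vanish on $F_T$. These spaces agree by Lemma \ref{lem:components}. Hence $Q'/Q^\ell=0$ by Lemma \ref{lem:test}.
\end{proof}

\subsection{Semisimplicity over the smooth locus}\label{sec:smooth}

We now recover the theorem of Simpson mentioned in the introduction.

\begin{prop}\label{prop:smooth}
Let $Y_0\subseteq Y$ be a smooth connected Zariski open subset over which $f$ is smooth. Then the local systems $\cM^q=R^qf_*\cV|_{Y_0}$ are semisimple.
\end{prop}

The statement depends only on the family over $Y_0$. Replace $Y$ by a smooth projective compactification of $Y_0$. Replace $X$ by a smooth projective compactification of $X_0=f^{-1}(Y_0)$ with simple normal crossing boundary which maps both to the old $X$ and to the new $Y$. Since $X_0$ is proper over $Y_0$, it is still the full preimage of $Y_0$. So we may assume:
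\begin{equation}\label{eq:good}
\text{$Y$ is smooth and connected, and $f^{-1}(Y\setminus Y_0)$ is a simple normal crossing divisor.}
\end{equation}
Fix $y\in Y_0$, with fiber $X_y$, and view local systems on $Y_0$ as representations of $\pi_1(Y_0,y)$.

\begin{lemma}\label{lem:fixed}
Assume \eqref{eq:good}. For every nonzero invariant vector $v\in H^q(X_y,\cV)$ there is an invariant linear form $\varphi$ on $H^q(X_y,\cV)$ with $\varphi(v)\neq0$.
\end{lemma}

\begin{proof}
Let $m=\dim Y$ and let $j\colon Y_0\to Y$ be the inclusion, so that $j^*P^{q+m-n}=\cM^q[m]$. By (ii) and Proposition \ref{prop:split}, $j_{!*}(\cM^q[m])[-m-q]$ is a direct summand of $f_*\cV$. Its lowest cohomology sheaf is $R^0j_*\cM^q$, in degree $q$, so its $q$-th hypercohomology is $H^0(Y_0,\cM^q)$. It follows that the space $I\subseteq H^*(X_y,\cV)$ of invariants is the image of $H^*(X,\cV)$.

The Hard Lefschetz isomorphisms of $X_y$ commute with monodromy, so $I$ is a Lefschetz subspace. By Corollary \ref{cor:HR} there is $\beta\in H^*(X,\cV)$ such that the linear form $\varphi=\int_{X_y}(-)\cup C(\beta|_{X_y})$ does not vanish on $v$. This form is invariant, because $C(\beta|_{X_y})=(C\beta)|_{X_y}$ is the restriction of a class on $X$.
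\end{proof}

The next lemma is the monodromy theorem, with Grothendieck's proof \cite[Expos\'e I]{SGA7}.

\begin{lemma}\label{lem:monodromy}
Assume \eqref{eq:good}, and let $E\subseteq Y\setminus Y_0$ be an irreducible divisor. The eigenvalues of the local monodromy of $\cM^q$ around $E$ are roots of unity.
\end{lemma}

\begin{proof}
Let $t$ be an equation of $E$ near a general point $y'\in E$. Since $f$ is proper, the local monodromy is induced on $H^q(f^{-1}(y'),\psi_{t\circ f}\cV)$ by the monodromy $\mu$ of the nearby cycles. Near a point of $f^{-1}(y')$, the local system $\cV$ is constant and $t\circ f=z_1^{a_1}\cdots z_c^{a_c}$ in suitable coordinates, where the exponents are multiplicities of $f^*E$. The monodromy of the Milnor fiber of this monomial is given by multiplying $z_1$ by $\exp(2\pi\ii/a_1)$. So if $a$ is a common multiple of all the multiplicities, $\mu^a$ is the identity on the cohomology sheaves of $\psi_{t\circ f}\cV$. By the hypercohomology spectral sequence it is unipotent on $H^q$.
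\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Assume \eqref{eq:good} and write $\cM=\cM^q$. It suffices to show that every simple local subsystem $\cN\subseteq\cM$ is a direct summand. By Lemma \ref{lem:monodromy}, some positive power $\cE=(\det\cN)^{\otimes e}$ has trivial monodromy around all divisors in $Y\setminus Y_0$. As $Y$ is smooth, $\cE$ extends to a local system of rank one on $Y$. Antisymmetrization embeds $\cE$ in $\cN^{\otimes s}$, where $s=e\cdot\operatorname{rk}\cN$. This gives a nonzero invariant vector
\[v\in\cN^{\otimes s}\otimes\cE^*\subseteq\cM^{\otimes s}\otimes\cE^*.\]

Let $X_0'\subseteq X^s$ be the $s$-fold fiber power of $X_0$ over $Y_0$; it is smooth and projective over $Y_0$. Resolve its closure to obtain a smooth projective $X'\supseteq X_0'$ with simple normal crossing boundary. The induced map $g\colon X'\to Y$ satisfies \eqref{eq:good}. The local system $\cV^{\boxtimes s}$ on $X^s$ is semisimple, and hence so is $\cV'=\cV^{\boxtimes s}|_{X'}\otimes g^*\cE^*$. By the K\"unneth formula, $\cM^{\otimes s}\otimes\cE^*$ is a direct summand of $R^{sq}g_*\cV'|_{Y_0}$. Lemma \ref{lem:fixed}, applied to $g$ and $\cV'$, gives an invariant linear form $\varphi$ on $\cM^{\otimes s}\otimes\cE^*$ with $\varphi(v)\neq0$.

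Put $\mathcal G=\cM^{\otimes(s-1)}\otimes\cE^*$, so that $v\in\cN\otimes\mathcal G$ and $\varphi\in\cM^*\otimes\mathcal G^*$. Contracting $v$ with $\varphi$ along $\mathcal G$ yields a morphism of local systems $\rho\colon\cM\to\cN$ with
\[\operatorname{tr}(\rho|_{\cN})=\varphi(v)\neq0.\]
Since $\cN$ is simple, $\rho|_{\cN}$ is an automorphism. Thus $\cM=\cN\oplus\Ker\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(iii)}\label{sec:ss}

We show that $P^\ell$ is semisimple by induction on $n$, the case $n=0$ being trivial. We may assume that $X$ is connected and $Y=f(X)$. Choose a smooth dense open subset $j\colon Y_0\to Y$ over which $f$ is smooth, and put $Z=Y\setminus Y_0$.

Let $\pi\colon\tilde X\to X$ be a log resolution of $f^{-1}(Z)$ which is an isomorphism over $Y_0$. The composite $\C_X\to\pi_*\C_{\tilde X}\to\C_X$ of pullback and trace is the identity, so $K$ is a direct summand of $\pi_*\pi^*K$. We may therefore replace $X$ by $\tilde X$ and apply Proposition \ref{prop:split}:
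\[P^\ell\cong j_{!*}j^*P^\ell\oplus R^\ell,\qquad R^\ell\subseteq\bigoplus_a\pH^{\ell+1}\bigl((f|_{F_a})_*\cV[n-1]\bigr).\]
The first summand is semisimple by Proposition \ref{prop:smooth}, since $j_{!*}$ preserves simple objects. Each $F_a$ is smooth and projective of dimension $n-1$, so by induction $R^\ell$ is a subobject of a semisimple object. Hence $P^\ell$ is semisimple.

Finally, let $Y=\coprod S_d$ be a stratification for $f$. Then $P^\ell$ is constructible with respect to it, and so are its simple summands. Each of them is therefore the intersection complex of a simple local system on a connected component of some $S_d$. Let $P_d\subseteq P^\ell$ be the sum of the simple subobjects with support of dimension $d$. Then $P^\ell=\bigoplus_dP_d$ canonically, and $P_d$ is the intersection complex of the semisimple local system $\cH^{-d}(P_d)|_{S_d}$. For $d'\neq d$, the sheaf $\cH^{-d}(P_{d'})$ has support of dimension less than $d$ and is locally constant on $S_d$, so it vanishes there. Hence $\cH^{-d}(P_d)|_{S_d}=L_{\ell,d}$, and the proof of Theorem \ref{thm:main} is complete.\qed

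\subsection{Proper maps from open subsets}

For completeness we deduce the non-compact version, by reductions of the kind found in \cite{de16}.

\begin{thm}\label{thm:open}
Let $\cV$ be a semisimple local system on a smooth projective variety $X$, let $U\subseteq X$ be Zariski open, and let $f\colon U\to Y$ be a proper morphism to an algebraic variety. Then statements (ii) and (iii) of Theorem \ref{thm:main} hold for $\cV|_U$, and so does (i) for every $f$-ample $\eta$.
\end{thm}

\begin{proof}
Let $A$ be an ample line bundle on $X$. Its restriction to $U$ is $f$-ample, so (ii) will follow from (i) by Deligne's criterion.

Suppose first that $Y$ is affine, with projective closure $\overline Y$. Then $\eta$ is ample on $U$, and for some $a>0$ the bundle $\eta^{\otimes a}\otimes A^{-1}$ embeds $U$ in a projective space $\bP'$. Resolve the closure of $U$ in $X\times\bP'\times\overline Y$ by blow-ups away from $U$. We obtain a smooth projective variety mapping to $X$ and to $\overline Y$. The preimage of $Y$ in it is $U$, because $f$ is proper. It carries an ample bundle whose restriction to $U$ is a positive power of $\eta$, up to a pullback from $Y$. So (i) and (iii) follow from Theorem \ref{thm:main} by restriction to $Y$.

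Statement (i) is local on $Y$, so it holds in general. Semisimplicity is also Zariski local. Indeed, let $P\neq0$ be perverse and semisimple on every affine open subset. Choose such a subset $j\colon Y_1\to Y$ meeting $\Supp P$, with complement $i$. The composite $\pH^0(i_*i^!P)\to P\to\pH^0(i_*i^*P)$ is an isomorphism, as can be checked locally. So $P$ is the sum of the semisimple object $j_{!*}j^*P$ and an object with smaller support, and we conclude by Noetherian induction. The rest of (iii) follows as in \S\ref{sec:ss}.
\end{proof}

\end{document}
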